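# The Stanley depth in the lower half of the Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(n,k)$ be the $k$-th syzygy module of the residue field of $K[X_1,\dots,X_n]$. We prove, over every field and uniformly in $k$, that its multigraded Stanley depth differs from its standard graded Hilbert depth by $O(n^{5/6}\log n)$. If $k/n$ stays in a compact subset of $(0,1/2)$, the difference is $O(\sqrt n\log n)$. This determines the Stanley depth asymptotically along the whole Koszul complex.

## 1. Introduction

Let $K$ be a field and $R=K[X_1,\dots,X_n]$. A *Stanley decomposition* of a finitely generated $\mathbb Z^n$-graded module is a decomposition, as a vector space, into finitely many summands $K[Z_i]m_i$. Here $m_i$ is homogeneous, $Z_i$ is a set of variables, and $K[Z_i]m_i$ is free over $K[Z_i]$. The *Stanley depth*, $\operatorname{sdepth}$, is the largest possible value of $\min_i|Z_i|$.

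If one only asks for a corresponding decomposition of the multigraded or standard graded Hilbert series, one obtains the *Hilbert depths* $\operatorname{hdepth}_n$ and $\operatorname{hdepth}_1$ of Bruns, Krattenthaler and Uliczka [2]. Thus
$$\operatorname{sdepth}\le \operatorname{hdepth}_n\le \operatorname{hdepth}_1 .$$

### Previous results

Biró, Howard, Keller, Trotter and Young [1] proved $\operatorname{sdepth}M(n,1)=\lceil n/2\rceil$. By [2, Lemma 3.2 and Corollary 3.3], $\operatorname{sdepth}M(n,k)$ is nondecreasing in $n$, and
$$\operatorname{sdepth}M(n,k)\ge\lfloor (n+k)/2\rfloor. \tag{1}$$
In the upper half, $\lfloor n/2\rfloor\le k<n$, both Hilbert depths equal $n-1$ [2, Theorem 3.5]. Katthän and Sieg [5] proved the conjecture of [2] that the Stanley depth is also $n-1$ there. They left the lower half open.

In the lower half, [2] determines the asymptotics of the upper bound $\operatorname{hdepth}_1$. By [2, Theorem 4.5 and its proof], if $k/n\to\beta\in(0,1/2]$, then
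$$\operatorname{hdepth}_1M(n,k)=(1-\gamma(\beta))\,n+o(n). \tag{2}$$
Here $\gamma(\beta)\le 1/2-\beta$ is the least $\gamma\ge0$ such that
$$\frac{(\alpha+\beta)^{\alpha+\beta}(\alpha+\gamma)^{\alpha+\gamma}(1-\alpha-\beta-\gamma)^{1-\alpha-\beta-\gamma}}{\alpha^\alpha\beta^\beta\gamma^\gamma(1-\beta)^{1-\beta}(1-\gamma)^{1-\gamma}}\ge1\qquad\text{for all }0\le\alpha\le1-\beta-\gamma .$$

To my knowledge, the best lower bound for $k<n/2$, even for $\operatorname{hdepth}_n$, has been $\max\{\lfloor(n+k)/2\rfloor,2k\}$, which follows from the results above. For every $\beta\in(0,1/2)$ it falls short of (2) by a positive multiple of $n$.

### New results

Put $\Delta(n,k)=\operatorname{hdepth}_1M(n,k)-\operatorname{sdepth}M(n,k)\ge0$.

**Theorem A.** *Let $K$ be any field.*

1. *For every $\varepsilon>0$ and all $1\le k\le(\frac12-\varepsilon)n$, we have $\Delta(n,k)=O_\varepsilon\big(\frac nk\sqrt n\log n\big)$.*
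2. *For all $1\le k<n$, we have $\Delta(n,k)=O(n^{5/6}\log n)$.*

*The implied constants do not depend on $k$ or $K$.*

Combining this with (2) gives the following.

**Corollary B.** *If $k/n\to\beta\in(0,1/2]$, then both $\operatorname{sdepth}M(n,k)$ and $\operatorname{hdepth}_nM(n,k)$ equal $(1-\gamma(\beta))n+o(n)$.*

For example, at $\beta=0.12$ the Stanley depth is about $0.88n$, whereas the earlier lower bound is $0.56n$. We also obtain a bound with no error term.

**Proposition C.** *For $2\le k\le n/2$, we have $\operatorname{sdepth}M(n,k)\ge\lfloor n/2\rfloor+k-1$.*

We do not decide whether $\Delta(n,k)$ always vanishes. For fixed $k$, our results do not transfer the second-order term of [2, Theorem 4.1] to the Stanley depth.

### Method

In Sections 3 and 4 we turn a numerical inequality on a block of $L$ variables into a Stanley decomposition of $M(n,k)$ plus a large free module. In Section 5 we remove the free module, at a cost that is logarithmic in its multiplicity. Section 6 takes $L\approx\sqrt n$.

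Three ideas come from earlier work. Linking consecutive blocks by a state, so that a sequence can be read from either end, is inspired by Gargano, Körner and Vaccaro [3]. The use of generic generators follows Ichim, Katthän and Moyano-Fernández [4]. Lemma 5 is a weighted version of a lattice path argument in [5].

## 2. Systems and intervals

A *system* on a finite set $V$ is a finite-dimensional $K$-space $N$ with subspaces $N_F$ for $F\subseteq V$, increasing in $F$, such that $N_V=N$. It determines the multigraded module $\bigoplus_{u\in\mathbb N^V}N_{\operatorname{supp}u}X^u$.

Sums, morphisms and exactness are understood at each $F$. We write $\mu N$ for the direct sum of $\mu$ copies of $N$. For systems on disjoint sets, put $(N\otimes N')_{F\cup F'}=N_F\otimes N'_{F'}$.

Let $\partial$ be the simplicial boundary map on $\bigwedge K^V$, whose standard basis vectors are written $e_G$. Define systems by
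$$\Lambda^i(V)_F=\textstyle\bigwedge^iK^F\quad(i\ge0),\qquad M^i(V)_F=\partial\bigwedge^iK^F\quad(i\ge1).$$
The module determined by $M^k([n])$ is $M(n,k)$. We have $\dim M^i(V)_F=\binom{|F|-1}{i-1}$ for $F\ne\emptyset$, and there are exact sequences
$$0\to M^{i+1}(V)\to\Lambda^i(V)\to M^i(V)\to0\qquad(i\ge1). \tag{3}$$

For disjoint $A,C\subseteq V$, the *interval*
$$\langle A,C\rangle=\{F\subseteq V: A\subseteq F,\ F\cap C=\emptyset\}$$
has *bottom* $A$ and *cost* $|C|$. It is *active* at $F$ if it contains $F$.

A *decomposition* of $N$ is a finite family of pairs $(\langle A,C\rangle,v)$ with $v\in N_A$, such that for every $F$ the vectors whose intervals are active at $F$ form a basis of $N_F$. Let $c(N)$ be the minimum, over all decompositions, of the largest cost that occurs, with $c(0)=0$.

Using one-element intervals $\{F\}$ gives $c(N)\le|V|$. Call $N$ *free* if $c(N)=0$. Each $\Lambda^i(V)$ is free. A decomposition yields a Stanley decomposition with summands $K[X_i:i\notin C]\,vX^A$, so
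$$\operatorname{sdepth}M(n,k)\ge n-c(M^k([n])).$$

Let $N$ be a system on $B\sqcup V'$. We say that $N$ *splits into pieces* $(I_j,N_j)$ if the $I_j$ are intervals on $B$, the $N_j$ are systems on $V'$, and there are linear maps $\varphi_j:N_j\to N$ that induce isomorphisms
$$\bigoplus_{j:\,F\in I_j}(N_j)_{F'}\longrightarrow N_{F\cup F'}\qquad(F\subseteq B,\ F'\subseteq V').$$
For example, a decomposition $(I_j,v_j)$ of a system $P$ on $B$ splits $P\otimes N'$ into the pieces $(I_j,N')$. Splittings can be added under direct sums. Pieces with the same interval can be merged by taking the direct sum of their systems.

**Lemma 1.**

(a) *If $N$ has a filtration with factors $N_j$, then $c(N)\le\max_j c(N_j)$.*

(b) *$c(N\otimes N')\le c(N)+c(N')$.*

(c) *If $N$ splits into pieces $(I_j,N_j)$, then $c(N)\le\max_j(\operatorname{cost}I_j+c(N_j))$.*

(d) *If $K'/K$ is a field extension of degree $r$, then $c(rN)$ is at most the value of $c(N\otimes_KK')$ computed over $K'$.*

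*Proof.* For (a), lift each vector within the component indexed by the bottom of its interval. For (b), take products of intervals and tensor products of vectors. For (c), use the pairs $(I_j\times I,\varphi_j(v))$, where $(I,v)$ runs through a decomposition of $N_j$. For (d), multiply each vector by the members of a $K$-basis of $K'$. ∎

**Lemma 2.** *Let $V=B\sqcup V'$ and $1\le a<k$. Then $M^k(V)$ has a filtration whose factors are*
$$\Lambda^i(B)\otimes M^{k-i}(V')\quad(0\le i<a),\qquad M^i(B)\otimes\Lambda^{k-i}(V')\quad(a+2\le i\le k),$$
*and the subsystem*
$$J=\Lambda^a(B)\otimes M^{k-a}(V')+M^{a+1}(B)\otimes\Lambda^{k-a-1}(V')$$
*of $\Lambda^a(B)\otimes\Lambda^{k-a-1}(V')$. In turn, $J$ has a filtration with the two factors $M^{a+1}(B)\otimes\Lambda^{k-a-1}(V')$ and $M^a(B)\otimes M^{k-a}(V')$.*

*Proof.* We work at a fixed $F$; all maps below are compatible with enlarging $F$. Put $D_{i,j}=\Lambda^i(B)\otimes\Lambda^j(V')$. Write $\partial=\partial'+\partial''$, where $\partial'$ lowers $i$ and $\partial''$ lowers $j$. Define
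$$U_i=\partial\bigoplus_{j\ge i}D_{j,k-j},\qquad U'_i=\partial\bigoplus_{j\le i}D_{j,k-j}.$$

For $i\ge1$, projection to $D_{i-1,k-i}$ maps $U_i$ onto $M^i(B)\otimes\Lambda^{k-i}(V')$ and kills $U_{i+1}$. Suppose $u_i\in D_{i,k-i}$ satisfies $\partial'u_i=0$. Then $u_i=\partial'w$ for some $w\in D_{i+1,k-i}$ by (3), so $\partial u_i=\partial(u_i-\partial w)\in U_{i+1}$. Hence
$$U_i/U_{i+1}\cong M^i(B)\otimes\Lambda^{k-i}(V').$$
Symmetrically, $U'_i/U'_{i-1}\cong\Lambda^i(B)\otimes M^{k-i}(V')$ for $i<k$.

Projection to $D_{a,k-a-1}$ maps $M^k(V)$ onto $J$. It kills $U'_{a-1}$ and $U_{a+2}$. These two subspaces lie in components with first index less than $a$ and greater than $a$, respectively, so their sum is direct.

Conversely, suppose the projection kills $\partial u$, where $u=\sum u_i$ with $u_i\in D_{i,k-i}$. Then $\partial''u_a+\partial'u_{a+1}=0$, so $\partial'\partial''u_a=0$. By (3), the kernel of $\partial'\partial''=\pm\partial\otimes\partial$ on $D_{a,k-a}$ is $\operatorname{im}\partial'+\operatorname{im}\partial''$. After subtracting a boundary from $u$, we may therefore assume $u_a=0$. Now $\partial'u_{a+1}=0$, so $\partial u_{a+1}\in U_{a+2}$ as above. Thus the kernel of the projection is $U'_{a-1}\oplus U_{a+2}$.

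The last assertion follows from (3). ∎

*Proof of Proposition C.* Apply Lemma 2 with $|B|=2k-1$, $|V'|=n'=n-2k+1$ and $a=k-1$, and pass to modules. Call the number of variables minus the Stanley depth the *codepth*.

By [5], $M(2k-1,k-1)$ and $M(2k-1,k)$ have codepth $1$. By (1), every nonzero $M(n',j)$ has codepth at most $\lfloor n'/2\rfloor$. Codepth obeys rules (a) and (b) of Lemma 1 [2, Propositions 2.6 and 2.10]. So $M(n,k)$ has codepth at most $1+\lfloor n'/2\rfloor=\lceil n/2\rceil-k+1$. ∎

## 3. Tensor powers with free summands

Call a triple of integers $(L,a,s)$ *admissible* if $1\le a<L$, $1\le s\le L$, and
$$\binom{L-1}{a}\binom{s-1+j}{j}\ge\binom{L-s}{a+1+j}\qquad\text{for all }j\ge0. \tag{4}$$
Throughout Sections 3–5, fix an admissible triple and put
$$P=M^a([L]),\qquad E=\Lambda^a([L]),\qquad \kappa=a/L,\qquad\eta=s/L.$$
Tensor powers live on disjoint copies of $[L]$, called *blocks*.

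**Proposition 3.** *If $|K|>2^{tL}$ and $W_0\ge L!\,(1+t2^L)$, then $N=P^{\otimes t}\oplus W_0E^{\otimes t}$ satisfies $c(N)\le ts$.*

*Proof.* The case $t=0$ is trivial, so let $t\ge1$.

**Step 1: a signed decomposition of one block.** We define a set of *letters* $\lambda$, each with an interval $I_\lambda$ on $[L]$ and a sign.

- Each $a$-set $G\subseteq[L]$ is a *basic* letter. It has sign $+1$ and interval $\langle G,C_G\rangle$, where $C_G=\{h\in[s]:h<\min G\}$.
- Each $A\subseteq[L]\setminus[s]$ with $|A|>a$ is a *nonbasic* letter. It has sign $(-1)^{|A|-a}$ and interval $\langle A,[s]\rangle$.

If $F$ meets $[s]$, the letters active at $F$ are the $a$-subsets of $F$ that contain $\min F$. Otherwise they are all subsets of $F$ of size at least $a$. In both cases, using (3),
$$\sum_{\lambda:\,F\in I_\lambda}\operatorname{sgn}\lambda=\dim P_F. \tag{5}$$
Also in both cases, the vectors $\partial e_G$ of the active basic letters span $P_F$.

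**Step 2: packing one block up to permutations.** For each $a$-set $G$, partition $\langle G,\emptyset\rangle$ into $\langle G,C_G\rangle$ and the intervals $\langle G\cup\{h\},[h-1]\rangle$ for $h\in C_G$.

If $1\notin G$, subdivide the part $\langle G\cup\{1\},\emptyset\rangle$ further, as follows. Given $F$ in this part, inspect the remaining $L-a-1$ elements in increasing order. Stop when $s$ of them have been found outside $F$, or when none remain. The sets $F$ giving the same answers form an interval.

Call the resulting partition $\mathcal T_G$. All its parts have cost at most $s$. If $1\notin G$ and $a+1+j+s\le L$, the subdivision produces $\binom{s-1+j}{j}$ parts of cost $s$ whose bottoms have size $a+1+j$. There are $\binom{L-s}{a+1+j}$ letters with that bottom size.

By (4), there is therefore an injection
$$\lambda\longmapsto(G_\lambda,T_\lambda),\qquad T_\lambda\in\mathcal T_{G_\lambda},$$
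such that $T_\lambda$ has the same cost and bottom size as $I_\lambda$, and each basic letter $G$ is sent to $(G,\langle G,C_G\rangle)$. Choose permutations $\pi_\lambda\in S_L$ with $\pi_\lambda I_\lambda=T_\lambda$, taking $\pi_\lambda=1$ for basic letters.

**Step 3: linking the blocks.** For a word $w=(\lambda_1,\dots,\lambda_t)$, define permutations from right to left by $g_t=1$ and $g_{i-1}=g_i\pi_{\lambda_i}^{-1}$. Put
$$I_w=\prod_{i=1}^t g_iI_{\lambda_i}=\prod_{i=1}^t g_{i-1}T_{\lambda_i},\qquad \operatorname{sgn}w=\prod_{i=1}^t\operatorname{sgn}\lambda_i.$$
The permutation $g_i$ depends only on $\lambda_{i+1},\dots,\lambda_t$. Moreover, (5) remains true if one permutation is applied to all the $I_\lambda$. Summing over $\lambda_1$, then over $\lambda_2$, and so on, we obtain for every $F=(F_1,\dots,F_t)$
$$\sum_{w:\,F\in I_w}\operatorname{sgn}w=\dim(P^{\otimes t})_F. \tag{6}$$

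A *frame* is a set $G=(G_1,\dots,G_t)$ with exactly $a$ elements in each block. A *root* is a pair $(g,G)$ consisting of a permutation $g\in S_L$ and a frame. The root of the word $w$ is
$$\big(g_0,\ (g_{i-1}G_{\lambda_i})_{i=1}^t\big).$$

Each root $(g,G)$ determines a partition of $\langle G,\emptyset\rangle$ by the following procedure, which runs from left to right. Given $F\supseteq G$, start with $h_0=g$. At step $i$, put $H=h_{i-1}^{-1}G_i$ and find the part $T_i\in\mathcal T_H$ that contains $h_{i-1}^{-1}F_i$. If $(H,T_i)=(G_\lambda,T_\lambda)$ for a letter $\lambda$, put $h_i=h_{i-1}\pi_\lambda$. Otherwise put $h_i=h_{i-1}$. The sets $F$ that produce a given sequence $(T_1,\dots,T_t)$ form the interval $\prod_i h_{i-1}T_i$, of cost at most $ts$.

If $w$ has root $(g,G)$ and $F\in I_w$, induction on $i$ shows that the procedure recovers $\lambda_i$ and gives $h_i=g_i$. Consequently:

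> $(*)$ Each $I_w$ is a part of the partition determined by its root. Distinct words that are active at the same $F$ have distinct roots.

**Step 4: the intervals for $N$.** The standard basis of $W_0E^{\otimes t}$ has $W_0$ vectors of degree $G$ for each frame $G$. Call these basis vectors *slots*. Call two frames *adjacent* if they differ in exactly one block. We give each slot of degree $G$ a partition of $\langle G,\emptyset\rangle$.

- Reserve one slot for each root $(g,G)$, and give it the partition from Step 3.
- For each frame $G'$ adjacent to $G$, reserve $L!$ *transfer slots* for the ordered pair $(G,G')$. Write $G'\setminus G=\{u_1,\dots,u_r\}$. Their partition consists of $\langle G\cup G',\emptyset\rangle$ and the intervals $\langle G\cup\{u_1,\dots,u_{i-1}\},\{u_i\}\rangle$ for $1\le i\le r$.
- Give all remaining slots the trivial partition.

The hypothesis on $W_0$ provides enough slots.

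Let $\mathcal D$ be the following family of intervals, counted with multiplicity. Take all parts of the partitions of all slots. For each negative word $w$, delete $I_w$ from the partition of its root slot. For each positive word $w$, add a new copy of $I_w$. All costs in $\mathcal D$ are at most $ts$.

It remains to choose the vectors. It suffices to do this for each $F$ separately. That is, we must assign to each active interval $\langle A,C\rangle$ a vector of $N_A$, so that these vectors form a basis of $N_F$.

To see that this suffices, regard the coordinates of all the vectors as indeterminates. Each $F$ then gives a nonzero determinant, of degree at most one in each indeterminate. The product of these determinants has degree at most $2^{tL}<|K|$ in each indeterminate. It is therefore nonzero at some $K$-point.

**Step 5: a basis at a fixed $F$.** If $F$ contains no frame, then $N_F=0$ and nothing is active. So assume that $F$ contains a frame.

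Words made of basic letters are positive and have all $g_i=1$. By Step 1, the vectors $\partial e_{G_1}\otimes\dots\otimes\partial e_{G_t}$ of the active words of this kind span $(P^{\otimes t})_F$. Select a basis among them, and assign these vectors to the new copies of the corresponding intervals. Call the other active positive words *surplus*.

To each active part that belongs to a slot and has not been deleted, assign that slot provisionally. The slots of degree contained in $F$ that remain unassigned are exactly the root slots of the active negative words. Call them *vacant*.

By (6) and $(*)$, there are as many surplus words as vacant slots. Place each surplus word at the frame of its root, and each vacant slot at its degree. By $(*)$, each frame carries at most $L!$ of either kind.

Let $\Gamma$ be the adjacency graph on the frames contained in $F$. It is a Cartesian product of complete graphs. Join each ordered pair of vertices by the path that corrects the blocks in the order $1,\dots,t$. A directed edge in a factor with $p\ge2$ vertices lies on $|\Gamma|/p\le|\Gamma|/2$ of these paths. Hence the number of edges leaving a vertex set $S$ is at least
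$$2|S||S^c|/|\Gamma|\ge\min(|S|,|S^c|).$$

The number of surplus words in $S$ minus the number of vacant slots in $S$ is at most $L!\min(|S|,|S^c|)$. By the integral max-flow min-cut theorem, we can match surplus words to vacant slots by paths in $\Gamma$, using each directed edge at most $L!$ times. Allot distinct transfer slots to the uses of each directed edge.

Consider one such path $G^0,\dots,G^r$, where $r\ge0$. Let $\xi_0,\dots,\xi_{r-1}$ be its transfer slots and $\xi_r$ its vacant slot, so that $\xi_i$ has degree $G^i$. Assign $\xi_0$ to the new copy of the interval of the surplus word; the bottom of this interval contains $G^0$. For $i<r$, the active part of $\xi_i$ is $\langle G^i\cup G^{i+1},\emptyset\rangle$. Assign $\xi_{i+1}$ to this part in place of $\xi_i$.

After this has been done for every path, each active interval has a vector, and every slot of degree contained in $F$ is used exactly once. Together with the selected basis of $(P^{\otimes t})_F$, these slots form a basis of $N_F$. ∎

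## 4. Koszul syzygies with free summands

Fix $n\ge1$ and put
$$W_0=L!\,(1+n2^L),\qquad W_1=(n+1)W_0,\qquad W=(2n+4)W_1.$$

**Proposition 4.** *Over any field, if $|V|\le n$ and $k\ge\kappa|V|+2$, then*
$$c\big(M^k(V)\oplus W\Lambda^{k-1}(V)\big)\le\eta|V|+L.$$

*Proof.* First assume $|K|>2^n$. We show that
$$c\big(M^k(V)\oplus W_1\Lambda^{k'}(V)\big)\le\eta|V|+L\qquad\text{if }k>\kappa|V|\text{ and }k'\in\{k-1,k\}. \tag{7}$$

Partition $V$ into blocks $B_1,\dots,B_m$ of size $L$ and a remainder $B_{m+1}$ of size less than $L$. Apply Lemma 2, including the filtration of $J$, with $B=B_1$. Apply it again with $B=B_2$ to each resulting tensor factor $M^j(V\setminus B_1)$, and continue through $B_m$. Since $k>ma$, the hypothesis of Lemma 2 holds each time.

We obtain a filtration of $M^k(V)$ with factors
$$Q=Q_1\otimes\dots\otimes Q_{i-1}\otimes M^{a_i}(B_i)\otimes\Lambda^h(B_{>i}).$$
Here $1\le i\le m+1$, $B_{>i}=\bigcup_{j>i}B_j$, $a_i\ge1$, and $a_1+\dots+a_i+h=k$. For $j<i$, either $a_j<a$ and $Q_j=\Lambda^{a_j}(B_j)$, or $a_j=a$ and $Q_j=M^a(B_j)$. Each tuple $(i,a_1,\dots,a_i)$ occurs at most once.

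Associate with $Q$ the free system
$$Q'=\Lambda^{a_1}(B_1)\otimes\dots\otimes\Lambda^{a_{i-1}}(B_{i-1})\otimes\Lambda^{a_i+k'-k}(B_i)\otimes\Lambda^h(B_{>i}).$$
For fixed $i$, these are distinct summands in a direct sum decomposition of $\Lambda^{k'}(V)$. Since $W_1\ge(m+1)W_0$, the system in (7) has a filtration whose factors are the systems $Q\oplus W_0Q'$ and a free system.

Split $Q\oplus W_0Q'$ using one-element intervals on $B_i$, which have cost at most $L$. For every $F\subseteq B_i$,
$$\dim M^{a_i}(B_i)_F\le\dim\Lambda^{a_i+k'-k}(B_i)_F,$$
because $M^{a_i}$ is a subsystem of $\Lambda^{a_i-1}$ and a quotient of $\Lambda^{a_i}$. After merging pieces with the same interval, the system of each piece is therefore a direct sum of a free system and copies of
$$\big(P^{\otimes t}\oplus W_0E^{\otimes t}\big)\otimes(\text{a free system}),\qquad t\le m.$$
Proposition 3 and Lemma 1 give the bound $ms+L\le\eta|V|+L$. This proves (7), and with it the proposition for infinite fields.

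Now let $K$ be finite and put $r=n+1$. Applying (3) to $r$ copies of $\Lambda^{k-1}$ shows that $M^k\oplus(r+(2r+1)W_1)\Lambda^{k-1}$ has a filtration with the two factors
$$(r+1)\big(M^k\oplus W_1\Lambda^{k-1}\big)\qquad\text{and}\qquad r\big(M^{k-1}\oplus W_1\Lambda^{k-1}\big).$$
Apply (7) over the extensions of $K$ of degrees $r+1$ and $r$, and use Lemma 1(d). Since $r+(2r+1)W_1\le W$, the proposition follows. ∎

## 5. Removing the free summands

We first show that the minimal generators of a Koszul syzygy can be given intervals of small cost.

**Lemma 5.** *Let $1\le b\le\ell$. For the $b$-sets $G\subseteq[\ell]$ one can choose sets $C(G)\subseteq[\ell]\setminus G$ with $|C(G)|\le\ell/b$ such that, for every $F$, the vectors $\partial e_G$ with $F\in\langle G,C(G)\rangle$ are linearly independent.*

*Proof.* Put $r=\lfloor\ell/b\rfloor+1$ and $S_G(x)=r|G\cap[x]|-x$ for $0\le x\le\ell$. Let $v(G)$ be the first point at which $S_G$ is maximal. Since $S_G(\ell)>0=S_G(0)$, we have $v(G)\in G$.

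For a $b$-set $H$, let $C(H)$ consist of all $v\in[\ell]\setminus H$ such that
$$S_H(v-1)>S_H(x)\ \text{ for all }x\ge v,\qquad\text{and}\qquad S_H(v-1)\ge\max S_H-r+2.$$
Distinct elements $v\in C(H)$ give distinct values $S_H(v-1)$. Hence $|C(H)|\le r-1\le \ell/b$.

Let $v=v(G)$ and $H=(G\setminus\{v\})\cup\{u\}$, where $u<v$ and $u\notin G$. Put $m=S_G(v)$. For $x\ge v$ we have $S_H(x)=S_G(x)\le m$. For $x<v$ we have $S_H(x)\le S_G(x)+r\le m+r-1$. Finally, $S_H(v-1)=m+1$. Therefore $v\in C(H)$.

Suppose there is a nontrivial relation among the vectors active at $F$. Among the sets with nonzero coefficient, choose $G$ with the largest sum of elements, and put $v=v(G)$. To cancel $e_{G\setminus\{v\}}$, the relation must involve a set $H=(G\setminus\{v\})\cup\{u\}$ with $u<v$. But then $v\in C(H)\cap F$, so $H$ is not active, a contradiction. ∎

**Theorem 6.** *Let $(L,a,s)$ be admissible, with $\kappa=a/L$ and $\eta=s/L$. Over any field, if $\kappa n+2\le k\le n$, then*
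$$n-\operatorname{sdepth}M(n,k)\le\eta n+O\!\left(\frac{L\log L+\log n}{\kappa\eta^2}\right),$$
*with an absolute implied constant.*

*Proof.* Put $b=\lceil1/\eta\rceil$ and $\ell=\lceil b/\kappa\rceil$. Then $b\le\kappa\ell$ and $\ell/b\le\eta\ell$. Write
$$Y(V,k;\mu,\nu)=\mu M^k(V)\oplus\nu\Lambda^{k-1}(V).$$

**Claim.** Suppose $|V|\le n$ and $k\ge\kappa|V|+2$. Let $\mu\ge1$ and $\nu,q\ge0$ be integers with
$$\Big(1+\frac1b\Big)^q\,\frac{\mu+\nu}{\mu}\ge W+1.$$
Then $c(Y(V,k;\mu,\nu))\le\eta|V|+L+q\ell$.

We prove the claim by induction on $|V|$. If $q=0$, then $\nu\ge W\mu$, and Proposition 4 applies. Let $q\ge1$. If $|V|<\ell$, the bound is trivial. Otherwise write $V=B\sqcup V'$ with $|B|=\ell$. Note that $k-i\ge\kappa|V'|+2$ for all $i\le b$.

Apply Lemma 2 with $b$ in place of $a$, and expand $\Lambda^{k-1}(V)=\bigoplus_i\Lambda^i(B)\otimes\Lambda^{k-1-i}(V')$. This filters $Y(V,k;\mu,\nu)$ with factors of three kinds:

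1. $\Lambda^i(B)\otimes Y(V',k-i;\mu,\nu)$ for $0\le i<b$;
2. tensor products of a system on $B$ with a free system on $V'$;
3. $Z=\mu J\oplus\nu\big(\Lambda^b(B)\otimes\Lambda^{k-b-1}(V')\big)$.

Factors of the first kind satisfy the bound by induction. Those of the second kind have $c\le\ell\le q\ell$. It remains to treat $Z$.

Take the sets $C(G)$ from Lemma 5, and let $F\subseteq B$. The vectors $e_G$ with $F\in\langle G,C(G)\rangle$ are independent modulo $\ker\partial=M^{b+1}(B)_F$. We can therefore choose a basis of $\Lambda^b(B)_F$ consisting of

- these vectors $e_G$,
- a basis of $M^{b+1}(B)_F$, say with $z_F$ vectors, and
- $d_F$ further vectors.

Give the vectors in the last two groups the interval $\{F\}$. The result is a decomposition of $\Lambda^b(B)$.

This decomposition splits both summands of $Z$. In the splitting of $J$, each of the $z_F$ vectors carries $\Lambda^{k-b-1}(V')$, and every other vector carries $M^{k-b}(V')$. After merging, $Z$ splits into the pieces
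$$\big(\langle G,C(G)\rangle,\ Y(V',k-b;\mu,\nu)\big)\qquad\text{and}\qquad\big(\{F\},\ Y(V',k-b;\mu_F,\nu_F)\big),$$
where
$$\mu_F=\mu d_F,\qquad \nu_F=\nu(d_F+z_F)+\mu z_F.$$

We now apply Lemma 1(c). By induction, a piece of the first type contributes at most $\eta\ell+\eta|V'|+L+q\ell$, as required. A piece of the second type with $d_F=0$ has a free system and contributes at most $\ell$.

If $d_F>0$, then $|F|>b$, and
$$\frac{z_F}{d_F}\ge\binom{|F|-1}{b}\Big/\binom{|F|-1}{b-1}=\frac{|F|-b}{b}\ge\frac1b .$$
Hence
$$\frac{\mu_F+\nu_F}{\mu_F}=\Big(1+\frac{z_F}{d_F}\Big)\frac{\mu+\nu}{\mu}\ge\Big(1+\frac1b\Big)\frac{\mu+\nu}{\mu}.$$
The induction hypothesis thus applies with $q-1$, and the piece contributes at most $\ell+\eta|V'|+L+(q-1)\ell$. This proves the claim.

Finally, take $V=[n]$, $\mu=1$, $\nu=0$ and $q=b\lceil\log_2(W+1)\rceil$. This is allowed because $(1+1/b)^b\ge2$. Since $b\ell\le8/(\kappa\eta^2)$ and $\log W=O(L\log L+\log n)$, the theorem follows. ∎

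## 6. Comparison with the Hilbert depth

Let $1\le k<n$ and put $\sigma=n-\operatorname{hdepth}_1M(n,k)$. By (1), $\sigma\le n-k$. Unless indicated otherwise, implied constants in this section are absolute.

By the definition of Hilbert depth, $(1-T)^{n-\sigma}$ times the Hilbert series of $M(n,k)$ has nonnegative coefficients. By [2, Proposition 3.7], this says that
$$(-1)^j\binom{n-\sigma}{k+j}+\sum_{t=1}^{\sigma}\binom{n-t}{k-1}\binom{\sigma-t+j}{j}\ge0\qquad(j\ge0). \tag{8}$$
The case $j=1$ shows that $\sigma\ge1$.

For nonnegative integers with $k+s+j\le n$, define
$$\rho(n,k,s,j)=\frac{\binom nk\binom{s+j}{j}}{\binom{n-s}{k+j}}=\frac{n!\,(s+j)!\,(k+j)!\,(n-k-s-j)!}{k!\,(n-k)!\,s!\,(n-s)!\,j!}. \tag{9}$$
This expression is symmetric in $k$ and $s$.

The sum in (8) is at most $\binom nk\binom{\sigma+j}{j}$. So $\rho(n,k,\sigma,j)\ge1$ for odd $j$, and the same holds trivially for $j=0$. Increasing $j$ by one multiplies (9) by at least $1/n$. Therefore
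$$\rho(n,k,\sigma,j)\ge1/n\qquad(0\le j\le n-k-\sigma). \tag{10}$$

**Lemma 7.** *We have*
$$\frac n2-k\le O\Big(\sqrt{\sigma n\log(en/\sigma)}\Big)\qquad\text{and}\qquad\frac n2-\sigma\le O\Big(\sqrt{kn\log(en/k)}\Big).$$

*Proof.* Since (10) is symmetric in $k$ and $\sigma$, it suffices to derive the first bound from it. The bound is clear if $k>(n-\sigma)/2$. Otherwise, choose $j$ with $k+j=\lfloor(n-\sigma)/2\rfloor$. We use the standard estimates
$$\binom{n-\sigma}{k+j}\ge\frac{2^{n-\sigma}}{n+1},\qquad\binom{\sigma+j}{j}\le\Big(\frac{en}\sigma\Big)^\sigma,\qquad\binom nk\le2^ne^{-2(n/2-k)^2/n}.$$
Inserting them in (10) gives
$$\frac{2(n/2-k)^2}{n}\le\sigma\log\frac{2en}{\sigma}+\log\big(n(n+1)\big)=O\Big(\sigma\log\frac{en}\sigma\Big).\qquad∎$$

**Lemma 8.** *There is an absolute constant $D$ with the following property. Let $3\sqrt n\le k<n$, and put $L=\lceil\sqrt n\,\rceil$ and $a=\lfloor(k-2)L/n\rfloor$. Then $a/L\ge k/(3n)$, and $(L,a,s)$ is admissible for every integer $s$ with*
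$$\frac{\sigma L}n+D\,\frac nk\log n\le s\le L.$$

*Proof.* The hypotheses give $n\ge10$, $2L\le n$ and $kL/n\ge3$. Hence $L>a\ge kL/n-2\ge kL/(3n)\ge1$.

To verify (4), put $i=j+1$. We may assume $a+s+i\le L$, since otherwise the right side of (4) vanishes. We have
$$\binom{L-1}a\ge\frac1L\binom La\qquad\text{and}\qquad\binom{s-1+j}{j}\ge\frac1{L^2}\binom{s+i}{i}.$$
So it suffices to prove $\rho(L,a,s,i)\ge L^3$.

Let $\Phi$ be the function obtained from $\log\rho$ by replacing each $\log x!$ in (9) by $x\log x$, with $0\log0=0$. The arguments of the factorials in the numerator and in the denominator both sum to $2n+j$. Thus $\Phi$ is homogeneous of degree one. By Stirling's formula, $\log\rho=\Phi+O(\log n)$ whenever all arguments are at most $n$.

Put $s_0=\lceil\sigma L/n\rceil$ and $j'=\min(\lfloor in/L\rfloor,\,n-k-\sigma)$. Since
$$i\le L-a-s_0\le\frac Ln(n-k-\sigma)+2,$$
the points $(L,a,s_0,i)$ and $\frac Ln(n,k,\sigma,j')$ differ by $O(1)$ in each coordinate. At both points, all nine arguments in (9) lie in $[0,L]$. On this interval, changing $x$ by $O(1)$ changes $x\log x$ by $O(\log n)$. Hence (10) gives
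$$\log\rho(L,a,s_0,i)\ge\frac Ln\,\Phi(n,k,\sigma,j')-O(\log n)\ge-O(\log n).$$

For $s_0\le u<s$, formula (9) gives
$$\frac{\rho(L,a,u+1,i)}{\rho(L,a,u,i)}=\frac{(u+i+1)(L-u)}{(u+1)(L-a-u-i)}\ge\frac L{L-a}\ge e^{a/L}.$$
Finally, $(s-s_0)a/L\ge\frac D3\log n-1$. For a sufficiently large absolute constant $D$, we conclude that $\rho(L,a,s,i)\ge L^3$. ∎

*Proof of Theorem A.* We first show that, for every real $\delta$ with $\sigma/n\le\delta\le1$,
$$n-\operatorname{sdepth}M(n,k)\le\delta n+O\Big(\delta^{-2}\,\frac nk\sqrt n\log n\Big). \tag{11}$$
This is trivial if $k<3\sqrt n$. Otherwise take $L$ and $a$ as in Lemma 8, and put $s=\lceil\delta L+D\frac nk\log n\rceil$. Then
$$\frac{sn}L\le\delta n+O\Big(\frac nk\sqrt n\log n\Big).$$
If $s>L$, this already proves (11), since its left side is at most $n$. If $s\le L$, then $(L,a,s)$ is admissible, and $k\ge\kappa n+2$, $\kappa\ge k/(3n)$ and $\eta\ge\delta$. So Theorem 6 gives (11).

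*Part 1.* If $k\le(\frac12-\varepsilon)n$, the first bound of Lemma 7 shows that $\sigma/n$ is at least a positive constant depending only on $\varepsilon$. Take $\delta=\sigma/n$ in (11).

*Part 2.* We distinguish three cases.

- If $k\ge n/4$, take $\delta=\max(\sigma/n,\,n^{-1/6})$ in (11).
- If $n^{2/3}\le k<n/4$, apply Part 1 with $\varepsilon=1/4$.
- If $k<n^{2/3}$, then $\operatorname{sdepth}M(n,k)\ge n/2$ by (1). The second bound of Lemma 7 gives $\Delta(n,k)\le n/2-\sigma=O(n^{5/6}\sqrt{\log n})$.

In each case $\Delta(n,k)=O(n^{5/6}\log n)$. ∎
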